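# Most general non-aligned type D black hole and a type D black hole without axial symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accelerating Kerr–Newman–NUT metric covers the type D black holes whose Maxwell field is doubly aligned with the Weyl tensor. For a fully non-aligned field the largest known family is that of Ovcharenko and Podolský, which has been proved unique only under the assumption of two commuting Killing vectors. We remove every symmetry assumption, keeping only that the principal null directions are geodesic and shear-free. The field equations then force a Killing spinor and a Killing vector, but not a second Killing vector. The solutions fall into three branches: the Ovcharenko–Podolský family with its degenerate cases, a nine-parameter family of Israel–Wilson–Perjés fields with two complex centres, and a self-similar branch that contains no black holes. The second branch includes type D black holes with an analytic horizon and no axial symmetry.

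## 1 Introduction

Most of the exact black holes in common use are of Petrov type D, so it is natural to ask for the most general one. Astorino [1] proposed an accelerating Kerr–Newman–NUT–(A)dS metric in which all the subcases are directly accessible. It was later shown [4] to be locally equivalent to the Plebański–Demiański solution [2]. It therefore belongs to the class integrated in [3], where both double principal null directions (PNDs) of the Weyl tensor are eigendirections of the Maxwell field.

Type D does not require this alignment. Van den Bergh [5] proved that a non-aligned field with geodesic, shear-free PNDs needs $\Lambda=0$. Van den Bergh and Carminati [6] asked for all such solutions, and found those whose canonical tetrad is hypersurface orthogonal. Ovcharenko and Podolský [7] constructed a twisting family, which contains the Kerr–Bertotti–Robinson black hole [8]. Its full eight-parameter form and its physical parametrisations are studied in [9, 10]. The strongest uniqueness results [11, 12] assume stationarity and axial symmetry.

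In the aligned case two commuting Killing vectors follow from the field equations [3]. In this article we show that this fails for non-aligned fields, and we determine which black holes are missing. They belong to the Israel–Wilson–Perjés (IWP) class [13].

IWP metrics with complex centres are classical [13, 14], and supersymmetric or multi-centre black holes in the Bertotti–Robinson background are discussed in [15]. To our knowledge it had not been noticed that two arbitrary complex centres give a type D metric. Exceptional Killing-spinor geometries were found, without field equations, in [16].

Section 2 presents the solutions and the classification theorem, and section 3 proves the theorem.

## 2 Type D solutions with a non-aligned electromagnetic field

We use signature $(+,-,-,-)$ and a null tetrad $(l,n,m,\bar m)$, and we identify vectors with 1-forms. The Maxwell scalars are
$$\phi_0=F(l,m),\qquad \phi_1=\tfrac12[F(l,n)+F(\bar m,m)],\qquad \phi_2=F(\bar m,n).$$
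We write $F=F^++F^-$, where the self-dual part $F^+$ carries the $\phi_i$ and $F^-=\overline{F^+}$. The scalar curvature is fixed by $\Lambda$, and the other field equations are
$$\Phi_{ij}=\phi_i\bar\phi_j,\qquad dF^+=0. \tag{2.1}$$
Our only hypothesis is the following.

**(H)** The Weyl tensor is of type D, its double PNDs $l,n$ are geodesic and shear-free, and $F$ is non-null and fully non-aligned: $\phi_1^2\neq\phi_0\phi_2$ and $\phi_0\phi_2\ne0$.

By [5], (H) implies $\Lambda=0$, which we assume from now on.

### 2.1 The two-centre family

The IWP solutions are
$$ds^2=|U|^{-2}(dt+\omega)^2-|U|^2d\mathbf x^2,\qquad \nabla^2U=0,\qquad \nabla\times\omega=i(U\nabla\bar U-\bar U\nabla U). \tag{2.2}$$
With $V=\partial_t$, $\bar\Phi=1/(\sqrt2\,U)$ and a suitable orientation, they obey
$$d\bar\Phi=F^+(\cdot,V),\qquad dV=2\Phi F^++2\bar\Phi F^-. \tag{2.3}$$
The first equation determines $F$. The second says that the gravitational Ernst potential is constant. Conversely, a stationary solution obeying (2.3) with $V\cdot V=2|\Phi|^2$ has vanishing Ernst potential, and so has the form (2.2) [19, Ch. 18].

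Take
$$U=\frac{M_1}{R_1}+\frac{M_2}{R_2},\qquad R_a^2=(\mathbf x-\mathbf x_a)\cdot(\mathbf x-\mathbf x_a), \tag{2.4}$$
with $M_a\in\mathbb C\setminus\{0\}$, $\mathbf x_a\in\mathbb C^3$ and $(\mathbf x_1-\mathbf x_2)^2\neq0$. Scalar products are complex bilinear.

**Proposition 1.** *The solution (2.2)–(2.4) satisfies (H) on an open dense set. If the real vectors $\mathrm{Re}(\mathbf x_1-\mathbf x_2)$, $\mathrm{Im}\,\mathbf x_1$, $\mathrm{Im}\,\mathbf x_2$ span at least a plane, every local Killing vector is a multiple of $\partial_t$.*

*Proof.* Insert (2.3) into the self-dual part of the Killing identity $\nabla\nabla V=\mathrm{Riem}\cdot V$. The terms proportional to the undifferentiated $\phi_{AB}$ must cancel, because the other terms are totally symmetric in their unprimed indices and $F$ is non-null. Up to a conventional sign,
$$\Phi\,\nabla_{CC'}\phi_{AB}=\pm\Psi_{ABCD}V^D{}_{C'}. \tag{2.5}$$
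Hence $G(X,Y):=(\nabla_XF^+)(Y,V)$ is a non-zero multiple of the self-dual Weyl tensor contracted twice with $V$. Its algebraic type on $V^\perp$ is the Petrov type.

Put $f=V\cdot V$, and let $\equiv$ denote equality on $V^\perp$ modulo the metric. Differentiating the first equation in (2.3) and using the second gives
$$\nabla\nabla\bar\Phi\equiv G+\frac{\bar\Phi}{f}\,(d\Phi\otimes d\bar\Phi+d\bar\Phi\otimes d\Phi). \tag{2.6}$$
This holds for any non-null real Killing vector obeying (2.3). For (2.2) the left side is the Hessian in the metric $|U|^2d\mathbf x^2$. The terms containing $d\bar U$ cancel, leaving
$$G\equiv-\frac{E}{\sqrt2\,U^3},\qquad E_{ij}=U\partial_i\partial_jU-3\,\partial_iU\partial_jU. \tag{2.7}$$
Each $U_a=M_a/R_a$ obeys $U_a\partial_i\partial_jU_a\equiv3\partial_iU_a\partial_jU_a$. Therefore, for $U=U_1+U_2$,
$$E\equiv3U_1U_2\,\mathbf e\otimes\mathbf e,\qquad \mathbf e=\nabla\log\frac{U_1}{U_2},\qquad \mathbf e^2=\frac{(\mathbf x_1-\mathbf x_2)^2}{R_1^2R_2^2}\neq0. \tag{2.8}$$
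This is type D.

Let $o^A$ be either principal spinor. Equation (2.5) gives $o^Ao^Bo^C\nabla_{CC'}\phi_{AB}=0$. Contract the Bianchi identity $\nabla^A{}_{B'}\Psi_{ABCD}\propto\bar\phi_{B'}{}^{A'}\nabla_{BA'}\phi_{CD}$ with $o^Bo^Co^D$. The result is $\kappa\Psi_2=\sigma\Psi_2=0$, so both PNDs are geodesic and shear-free.

Next, $\phi_1^2-\phi_0\phi_2\propto(\nabla U)^2$ and $\phi_0\phi_2\propto(\nabla U\times\mathbf e)^2\propto[(\mathbf x-\mathbf x_1)\times(\mathbf x-\mathbf x_2)]^2$. Neither vanishes identically, so (H) holds on an open dense set.

A Killing vector $Y$ preserves a non-null $F$ up to a constant duality rotation. By (2.5) it preserves the direction of $V$, so it rescales $V$ by a constant. By (2.3) it also rescales $U$ by a constant. Thus $Y$ projects to a real infinitesimal similarity $\boldsymbol\xi$ of $\mathbb R^3$ with $\boldsymbol\xi(U)=cU$.

Since $R_1/R_2$ is not a rational function, this equation holds for each $U_a$ separately. It follows that $\boldsymbol\xi(\mathbf x_a)=0$. The linear part of $\boldsymbol\xi$ then annihilates the three real vectors in the statement. If they span a plane, $\boldsymbol\xi=0$ and $Y\propto V$. ∎

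Of the sixteen real constants in (2.4), six are removed by Euclidean motions and one by $\mathbf x\to s\mathbf x$, $t\to t/s$. Nine remain, including the duality phase, against eight for the family of [7, 9].

To include the limiting cases we use Kelvin transforms. If $\chi$ is a complex Möbius map with $\chi^*d\mathbf x^2=\lambda^4d\mathbf x^2$, we call any non-zero constant multiple of $\lambda\,(U_0\circ\chi)$ a *Kelvin transform* of $U_0$. The generic Kelvin transform of $U_0=1+1/r$ is (2.4). Those of $U_0=z$ describe coalesced centres.

### 2.2 A black hole without axial symmetry

Set $\mathbf x_1=0$ and $M_1=M>0$. Choose $\mathbf x_2$ with linearly independent real and imaginary parts and with $\mathbf x_2^2\ne0$. Fix the phase of $M_2$ so that $U_2(0)$ is real. By Proposition 1, $\partial_t$ is the only Killing vector. We extend the metric through $r=0$ following [14]. Here "analytic" refers to $(-\epsilon,\epsilon)\times S^2$.

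We have $|U|^2=w+h$, where $w=M^2/r^2+2MU_2(0)/r$ and $h$ is analytic. Since $\mathrm{Im}\,U=O(r)$, the closed 2-form
$$d\omega=2*(\mathrm{Re}\,U\,d\,\mathrm{Im}\,U-\mathrm{Im}\,U\,d\,\mathrm{Re}\,U)$$
is analytic, and its pull-back to $r=0$ vanishes. Integration in $r$ then gives an analytic $\omega$ defined on the whole sphere. With $dt=dv-w\,dr$,
$$ds^2=\frac{(dv+\omega)^2}{|U|^2}-\frac{2w}{|U|^2}(dv+\omega)dr-h\Big(1+\frac{w}{|U|^2}\Big)dr^2-r^2|U|^2ds^2_{S^2}. \tag{2.9}$$
This metric is analytic and non-degenerate at $r=0$. The Maxwell field is analytic too: $F^+$ is a constant multiple of the self-dual part of $d(1/U)\wedge(dt+\omega)$, and the angular derivatives of $1/U$ are $O(r^3)$.

Thus $r=0$ is a degenerate Killing horizon of area $4\pi M^2$, with no conical defect or Misner string attached to it. For $M=0$ the Weyl tensor vanishes, and we obtain the Bertotti–Robinson universe adapted to a twisting Killing vector. The solution can be read as an extremal black hole carried along an orbit of that vector. We make no claim of regularity far from the horizon, where $R_2$ has a branch ring and $U$ may vanish.

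### 2.3 The family with two Killing vectors

Choose real constants $q_0,q_1,p_0,p_1$, not all zero, and put
$$\hat q=q_0+q_1q,\qquad \hat p=p_0+p_1p,\qquad k=\hat q+i\hat p,\qquad \varrho=|k|.$$
The metric is
$$ds^2=\frac1{\Omega^2}\Big[\frac{Q}{\varrho^2}\alpha^2-\frac{\varrho^2}{Q}dq^2-\frac{\varrho^2}{P}dp^2-\frac{P}{\varrho^2}\beta^2\Big], \tag{2.10}$$
with
$$\alpha=q_1d\eta-(p_1p^2+2p_0p+v_0)\,d\psi,\qquad \beta=p_1d\eta+(q_1q^2+2q_0q+u_0)\,d\psi,$$
where $q_1u_0+p_1v_0=q_0^2+p_0^2$. If $q_1=p_1=0$ we take instead $\alpha=d\eta$ and $\beta=d\psi$. The functions are
$$\Omega^2=B=\sum_{i,j=0}^2c_{ij}q^ip^j,\qquad P=\frac{2BB_{qq}-B_q^2}{8|C|^2},\qquad Q=\frac{B_p^2-2BB_{pp}}{8|C|^2}, \tag{2.11}$$
where $C\neq0$ is complex and the real $c_{ij}$ satisfy
$$\Gamma:=c_{20}p_1^2-c_{21}p_0p_1+c_{02}q_1^2-c_{12}q_0q_1+c_{22}(q_0^2+p_0^2)=0. \tag{2.12}$$
Let $e_0,\dots,e_3$ be the orthonormal frame in the order of (2.10), with $l,n=(e_0\pm e_1)/\sqrt2$ and $m=(e_3+ie_2)/\sqrt2$. The Maxwell field is
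$$\phi_0=\phi_2=\frac{C\sqrt{PQ}}{\Omega k},\qquad \phi_1=\frac{\Omega^2}{2\bar Ck^2}\big(iq_1\Omega_p-p_1\Omega_q-ik\,\Omega_{qp}\big). \tag{2.13}$$
After the boost $l\to\sqrt Q\,l$ all formulas are rational in $Q$, so they also cover $Q<0$.

For $q_1p_1\neq0$ this is the solution of [7], and (2.12) is the constraint written in [9]. For $q_1=p_1=0$ it is the solution of [6]. In the two intermediate cases only one of the two principal 2-plane fields is integrable.

### 2.4 The general solution

**Theorem.** *Every smooth Einstein–Maxwell solution satisfying (H) locally admits a valence-two Killing spinor and a Killing vector. Near each point of an open dense subset, at least one of the following holds.*

*(I) The solution is given by (2.10)–(2.13).*

*(II) The solution is (2.2)–(2.3), with $U$ a Kelvin transform of $1+1/r$ or of $z$.*

*(III) The solution has a proper homothety that commutes with all its Killing vectors, and a Killing vector that acts on $F$ by a non-trivial duality rotation.*

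*Conversely, the fields in (I) and (II) solve the field equations. Wherever $F$ is non-null and the Weyl tensor is non-zero, they are of type D with geodesic, shear-free PNDs.*

**Corollary.** *Let a simply connected analytic spacetime contain a Killing horizon with compact cross-sections, whose Killing vector $Y$ is not null everywhere. Then (III) cannot occur in it. Black holes of this kind satisfying (H) are therefore locally given by (I) or (II).*

*Proof.* Homotheties solve a linear system of finite type, so a local one, $\xi$, extends to the whole spacetime by the argument of [21]. Since $[\xi,Y]=0$, its flow rescales $Y\cdot Y$ and hence preserves the horizon. It maps a cross-section to a nearby cross-section of different area. But all cross-sections of a Killing horizon have the same area. ∎

The table summarises the structure. The complex vector $V$ and the constants $\nu,\mathcal E$ are constructed in section 3.

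| Invariant condition | Branch | Killing vectors | Black holes |
|---|---|---|---|
| $\nu=0$, $V\wedge\bar V\ne0$ | (I) | at least two | those of [7–10] |
| $\nu=0$, $V$ real, $\mathcal E\neq0$ | (I) | at least two | those of [7–10] |
| $\nu=0$, $V$ real, $\mathcal E=0$ | (II) | generically one | section 2.2 |
| $\nu\neq0$ | (III) | at least one | none |

## 3 Proof of the classification

### 3.1 The field equations

We use the formalism of [18], writing $D,D',\delta,\delta'$ for its four weighted operators (thorn, thorn prime, eth, eth prime) and $\Psi=\Psi_2$. The prime exchanges $l\leftrightarrow n$, $m\leftrightarrow\bar m$ and $\phi_0\leftrightarrow\phi_2$. Each equation below implies its primed and conjugate versions.

Under (H), the commutators on a scalar of type $(w,\tilde w)$ are
$$\begin{aligned}
[D,\delta']&=\rho\delta'-\tau'D+w(\rho\tau'-\phi_1\bar\phi_0),\\
[D,D']&=(\bar\tau-\tau')\delta+(\tau-\bar\tau')\delta'+w(\tau\tau'-|\phi_1|^2-\Psi)+\tilde w(\bar\tau\bar\tau'-|\phi_1|^2-\bar\Psi),\\
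[\delta,\delta']&=(\bar\rho'-\rho')D+(\rho-\bar\rho)D'+w(\rho\rho'-|\phi_1|^2+\Psi)-\tilde w(\bar\rho\bar\rho'-|\phi_1|^2+\bar\Psi).
\end{aligned} \tag{3.1}$$
The Ricci equations are
$$\begin{gathered}
D\rho=\rho^2+\phi_0\bar\phi_0,\qquad \delta\tau=\tau^2+\phi_0\bar\phi_2,\qquad D'\rho-\delta'\tau=\rho\bar\rho'-\tau\bar\tau-\Psi,\\
D\tau=(\tau-\bar\tau')\rho+\phi_0\bar\phi_1,\qquad \delta\rho=(\rho-\bar\rho)\tau+\phi_0\bar\phi_1 .
\end{gathered} \tag{3.2}$$
The Maxwell equations allow us to define
$$a=D\phi_1+\tau'\phi_0=\delta'\phi_0+2\rho\phi_1,\qquad b=\delta\phi_1+\rho'\phi_0=D'\phi_0+2\tau\phi_1. \tag{3.3}$$
Two Bianchi identities read $\bar\phi_1D\phi_0=\bar\phi_0\delta\phi_0$ and $\bar\phi_2D\phi_0=\bar\phi_1\delta\phi_0$. As $F$ is non-null, the full set becomes
$$D\phi_0=\delta\phi_0=0,\qquad D\Psi=3\rho\Psi+\bar\phi_1a-\bar\phi_0b,\qquad \delta\Psi=3\tau\Psi+\bar\phi_2a-\bar\phi_1b. \tag{3.4}$$

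Applying $[D,\delta']$, $[D',\delta]$, $[D,D']$, $[\delta,\delta']$ and $[D',\delta']$ to $\phi_0$ gives, in this order,
$$\begin{gathered}
Da=3\rho a,\qquad \delta b=3\tau b,\qquad Db=(3\tau-\bar\tau')a-2\Psi\phi_0,\qquad \delta a=(3\rho-\bar\rho)b+2\Psi\phi_0,\\
D'a-\delta'b=\bar\rho'a-\bar\tau b+2\rho a'-2\tau b'-2\Psi\phi_1 .
\end{gathered} \tag{3.5}$$
Then $[D,\delta]\phi_1$ gives the algebraic relation
$$\Psi\phi_0=\tau a-\rho b, \tag{3.6}$$
whose non-twisting version appears in [6]. In particular $(a,b)\neq(0,0)$ and $(a',b')\ne(0,0)$. The commutators $[D,\delta']$, $[D,D']$ and $[\delta,\delta']$ on $\phi_1$ give
$$\begin{gathered}
(\delta'-2\tau')a=(D-2\rho)b'=:X,\\
Da'-D'a=(\bar\tau-2\tau')b+(2\tau-\bar\tau')b',\qquad \delta b'-\delta'b=(\bar\rho'-2\rho')a+(2\rho-\bar\rho)a'.
\end{gathered} \tag{3.7}$$

### 3.2 The Killing spinor

Let $\theta$ be the 1-form with values $\rho,\rho',\tau,\tau'$ on $l,n,m,\bar m$. Its closure is one of the hypotheses of [11].

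**Lemma 2.** $d\theta=0$.

*Proof.* By (3.2), $d\theta(l,m)=d\theta(n,\bar m)=0$ and $d\theta(l,n)=d\theta(m,\bar m)$. So $d\theta$ is anti-self-dual. Put
$$A=\delta'\rho-\phi_1\bar\phi_0,\qquad \tilde A=D\tau'-\phi_1\bar\phi_0,\qquad S=\tilde A-A=d\theta(l,\bar m).$$
Give a scalar $h$ of type $(w,\tilde w)$ a degree $(i,j)$ with $i-j=w$. Define $\nabla_1h=(D-i\rho)h$, of degree $(i+2,j+1)$, and $\nabla_2h=(\delta'-j\tau')h$, of degree $(i+1,j+2)$. These operators are derivations, and the first line of (3.1) becomes
$$[\nabla_1,\nabla_2]h=(iA-j\tilde A)h. \tag{3.8}$$
Assign degree $(3,2)$ to $a$, degree $(2,3)$ to $b'$, and degree $(3,3)$ to $A$ and $\tilde A$. Equations (3.5), (3.7) and the commutator $[D,\delta']$ on $\rho$ and $\tau'$ say that
$$\nabla_1a=\nabla_2b'=0,\qquad \nabla_2a=\nabla_1b'=X,\qquad \nabla_1A=\nabla_2\tilde A=0. \tag{3.9}$$
Write $S_i=\nabla_iS$. From (3.8),
$$\begin{gathered}
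\nabla_1X=(3A-2\tilde A)a,\qquad \nabla_2X=(3\tilde A-2A)b',\\
\nabla_2S_1=3S\tilde A,\qquad \nabla_1S_2=3SA,\qquad \nabla_2\nabla_1S_1=(10\tilde A-8A)S_1 .
\end{gathered} \tag{3.10}$$
Apply (3.8) to $X$, then act with $\nabla_1$, and then with $\nabla_2$. The three results are
$$\begin{gathered}
S_1b'+S_2a+3SX=0,\\
b'\nabla_1S_1+4S_1X+6S(2A-\tilde A)a=0,\\
(22\tilde A-16A)S_1b'-(18\tilde A-24A)S_2a+(6\tilde A+12A)SX=0 .
\end{gathered}$$
Eliminating $SX$ between the first and the third gives $20S(S_1b'-S_2a)=0$.

Suppose $S\neq0$ on an open set. Then $2S_1b'+3SX=0$ and $2S_2a+3SX=0$. Acting on these with $\nabla_2$ and $\nabla_1$ respectively gives
$$S_2X=-S(5\tilde A-2A)b',\qquad S_1X=-S(5A-2\tilde A)a .$$
Hence $0=(S_1b'-S_2a)X=7S^2ab'$. So $a$ or $b'$ vanishes on a smaller open set, and $X=0$ there.

- If $a=0$, then (3.5) and (3.6) give $(\rho-\bar\rho)b=0$, so $\rho=\bar\rho$. The conjugate of (3.2) gives $A=0$, and $\nabla_2X=0$ gives $b'=0$.
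- If $b'=0$, the primed equations give $(\tau'-\bar\tau)a'=0$, so $\tau'=\bar\tau$. Then $\tilde A=0$, and $\nabla_1X=0$ gives $a=0$.

Each case implies the other, so $A=\tilde A=0$. This contradicts $S\ne0$.

Thus $d\theta(l,\bar m)=0$ and, by priming, $d\theta(n,m)=0$. The closed anti-self-dual form $d\theta$ now has only the component $s=d\theta(l,n)$. The conjugate Maxwell equations for it read $ds=2s\bar\theta$. If $s\neq0$ somewhere, $\bar\theta$ is closed nearby, and so is $\theta$. Hence $s=0$. ∎

We may therefore write $dK=-K\theta$, with $K\neq0$ determined up to a complex constant factor. This is the condition for $Ko_{(A}\iota_{B)}$ to be a Killing spinor.

**Lemma 3.** *$\phi_1$ does not vanish on any open set.*

*Proof.* Otherwise $a=\tau'\phi_0$, and $Da=3\rho a$ gives $A=\tilde A=3\rho\tau'$. Then $\nabla_1A=0$ gives $\tau'D\rho=0$. By (3.2), $\rho$ and $\tau'$ are non-zero on a dense set, so $\rho^2=-\phi_0\bar\phi_0$. Applying $\delta'$ gives $6\rho^2\tau'=\rho^2\tau'$, which is impossible. ∎

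### 3.3 A symmetry generated by the Maxwell field

Define $\Phi=K^3\Psi$, and define a nowhere vanishing complex vector $V$ by
$$V\cdot l=K^3a,\qquad V\cdot m=K^3b,\qquad V\cdot n=-K^3a',\qquad V\cdot\bar m=-K^3b'. \tag{3.11}$$
For an aligned field this reduces to the Killing vector of Hughston and Sommers [17]. Let $\nu=-\theta(V)=K^3(\rho a'-\rho'a+\tau'b-\tau b')$.

**Lemma 4.** *$\nu$ is constant, and*
$$\mathcal L_Vg=3\nu g,\qquad (dV)^+=2\Phi F^+,\qquad d\Phi=F^-(\cdot,V). \tag{3.12}$$
*Moreover $\mathcal L_VF^-=0$ and $\mathcal L_VF^+=3\nu F^+$.*

*Proof.* The last equation in (3.12) is (3.4). Put $T_{uv}=K^{-3}\,v\cdot\nabla_uV$. By (3.5)–(3.7),
$$\begin{gathered}
T_{ll}=T_{mm}=0,\qquad T_{lm}=-T_{ml}=\Psi\phi_0,\qquad T_{\bar ml}=-T_{l\bar m}=X-\tau'a-\rho b',\\
T_{nl}=D'a-3\rho'a+\bar\tau b-\tau b',\qquad T_{\bar mm}=\delta'b-3\tau'b+\bar\rho'a-\rho a'.
\end{gathered}$$
The other components follow by priming, which reverses the sign of $V$. Using (3.7) and the last line of (3.5),
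$$T_{ln}+T_{nl}=-(T_{m\bar m}+T_{\bar mm})=3\nu K^{-3},\qquad T_{nl}-T_{\bar mm}=3\nu K^{-3}-2\Psi\phi_1 .$$
Together these relations are the first two equations in (3.12).

Under $g\to e^{2\varphi}g$ one has $\theta\to\theta-d\varphi$. Since $V$ is conformal Killing, $\mathcal L_V\theta=-\frac32d\nu$. Since $\theta$ is closed, we also have $\mathcal L_V\theta=-d\nu$. Hence $d\nu=0$.

Finally $\mathcal L_VF^-=0$, because $F^-(\cdot,V)$ is exact. A homothety preserves the Ricci tensor, which is proportional to $g^{cd}F^+_{ac}F^-_{bd}$. This forces $\mathcal L_VF^+=3\nu F^+$. ∎

**The case $\nu\neq0$.** Rescale $K$ so that $\nu=1$. The normalised $V$ is independent of the constant in $K$ and of the duality phase of $F$. It is therefore determined by the metric, and commutes with every Killing vector. Its real part is a proper homothety. Its imaginary part is a Killing vector with $\mathcal L_{\mathrm{Im}V}F^+=-\frac{3i}2F^+$. This is (III).

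**The case $\nu=0$.** Now $V$ preserves $g$ and $F$, so $[V,\bar V]=-3\bar\theta(V)\bar V$. Adding the conjugate equation gives $\bar\theta(V)\bar V+\theta(\bar V)V=0$. If $\bar\theta(V)$ were non-zero, $V$ would be parallel to $\bar V$, and $\bar\theta(\bar V)=0$ would give a contradiction. Hence
$$[V,\bar V]=0,\qquad \theta(V)=\theta(\bar V)=0. \tag{3.13}$$

### 3.4 The alternative between (I) and (II)

Assume $\nu=0$. Let $Z$ be the self-dual 2-form with components $(\phi_0,\phi_1,\phi_2)=(0,1,0)$, and let $\zeta=Z(\cdot,V)$. The form $K^{-2}Z$ solves the Maxwell equations and is preserved by $V$. Hence $K^{-2}\zeta$ is closed.

**Lemma 5.** *Near each point of an open dense set, either the solution is IWP, or there is a real integrable field of 2-planes $\Pi$ that contains $\mathrm{Re}\,V$ and $\mathrm{Im}\,V$, and on which $\theta$, $Z$ and $F^+$ vanish.*

*Proof.* Suppose first that $V\wedge\bar V\neq0$, and let $\Pi$ be spanned by $\mathrm{Re}\,V$ and $\mathrm{Im}\,V$. By (3.13) it is integrable and $\theta$ vanishes on it. Also $F^-(\bar V,V)=\bar V(K^3\Psi)=0$, so by conjugation $F^+$ vanishes on it. From (3.3) and (3.4),
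$$K^3\,d(\phi_1^2-\phi_0\phi_2)=3\phi_1\zeta-F^+(\cdot,V).$$
Contracting with the symmetry $\bar V$ and using Lemma 3 gives $Z(\bar V,V)=0$.

Suppose next that $V\wedge\bar V=0$ on an open set. Parallel Killing vectors have a constant ratio, so we can rescale $K$ to make $V$ real. Then (3.12) becomes (2.3). Since $df=dV(\cdot,V)$ for $f=V\cdot V=2K^6(bb'-aa')$, we obtain
$$f=2|\Phi|^2+\mathcal E,\qquad \mathcal E=\text{const}.$$
If $\mathcal E=0$ the solution is IWP, so assume $\mathcal E\neq0$. Equation (3.6), its prime and $\nu=0$ give, component by component,
$$\Phi\,d\bar\Phi=-\tfrac12f\theta+\mu\zeta,\qquad \mu=K^3(\Psi\phi_1+\tau b'-\rho a'). \tag{3.14}$$
Note that $d\bar\Phi\neq0$, because $F^+$ is invertible.

The vector $V$ is not null on any open set. Otherwise (3.14) and $d|\Phi|^2=0$ would give $\zeta\parallel\bar\zeta$. Then $V$ would lie in the plane of $l,n$ or in that of $m,\bar m$. Being real and null, it would be parallel to $l$ or $n$, contrary to (3.6).

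So we may take $f\neq0$. Contraction with $V$ is then injective on self-dual forms, and $\mathcal D=\mathrm{span}(\zeta,d\bar\Phi)$ is two-dimensional. It is spanned by closed forms and contains $\theta$. It remains to show that $\mathcal D$ is real, for then $\Pi=\ker\mathcal D$ has all the required properties.

Divide (3.14) by $f$, differentiate, and wedge with $\zeta$. This gives
$$\mathcal E\,d\Phi\wedge d\bar\Phi\wedge\zeta=0. \tag{3.15}$$
Where $d\Phi\wedge d\bar\Phi\neq0$, it follows that $\mathcal D=\mathrm{span}(d\Phi,d\bar\Phi)$, which is real.

If $d\Phi\wedge d\bar\Phi=0$ on an open set, $\Phi$ is a function of one real function $y$. By (3.3) and (3.4), the derivatives of $F^+$ along $l,m,\bar m,n$ have components $(0,a,b')$, $(0,b,a')$, $(a,b',0)$, $(b,a',0)$. Therefore
$$2K^3G=3\,\zeta\otimes\zeta-V\otimes V+fg .$$
Eliminating $\nabla\nabla y$ between (2.6) and its conjugate gives, on $V^\perp$,
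$$\lambda_1\,\zeta\otimes\zeta+\lambda_2\,\bar\zeta\otimes\bar\zeta+\lambda_3\,dy\otimes dy=\lambda_0\,g,\qquad \lambda_1\lambda_2\neq0 .$$
If $\zeta,\bar\zeta,dy$ were independent, this would make them mutually orthogonal. But $\zeta\cdot d\bar\Phi=-f\phi_1\neq0$ by Lemma 3. So $\bar\zeta\in\mathrm{span}(\zeta,dy)=\mathcal D$, and $\mathcal D$ is real. ∎

### 3.5 Integration of branch (I)

**The two Killing vectors.** Since $Z$ and $\bar Z$ vanish on $\Pi$, its bivector has the form $l\wedge(c_1m+\bar c_1\bar m)+(c_2\bar m+\bar c_2m)\wedge n$. The vanishing of $F^+$ gives $c_1\phi_0+c_2\phi_2=0$, so $c_1c_2\ne0$. The bivector is simple, so after a boost and a spin
$$\Pi=\mathrm{span}(l+\varepsilon n,\ m+\bar m),\qquad \varepsilon=\pm1 .$$
Lemma 5 then gives
$$\phi_2=\varepsilon\phi_0,\qquad \rho'=-\varepsilon\rho,\qquad \tau'=-\tau,\qquad a'=-\varepsilon a,\qquad b'=-b .$$
By (3.3) and (3.4), the functions $\phi_i$ are constant along $\Pi$, and the boost-spin connection form vanishes on $\Pi^\perp$.

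The tetrad $(-\varepsilon n,-\varepsilon l,-\bar m,-m)$ therefore has the same spin coefficients as $(l,n,m,\bar m)$. For the frame vectors in $\Pi$ and $\Pi^\perp$ this means
$$[\Pi,\Pi]\subset\Pi^\perp,\qquad[\Pi,\Pi^\perp]\subset\Pi,\qquad[\Pi^\perp,\Pi^\perp]\subset\Pi^\perp .$$
The first bracket vanishes, because $\Pi$ is integrable.

It follows that the frame derivatives of a function constant along $\Pi$ are again constant along $\Pi$. This applies to $K$ and the $\phi_i$, and hence to all the spin coefficients. By Cartan's equivalence theorem, a two-dimensional local group preserves the frame and $F$, and acts simply transitively on the leaves of $\Pi$. The brackets show that it is abelian and orthogonally transitive.

**The metric.** Choose Killing coordinates $\eta,\psi$ constant on the leaves of $\Pi^\perp$, and coordinates $q,p$ along $l-\varepsilon n$ and $i(m-\bar m)$. Every Killing vector $Y$ has $D(Y\cdot l)=\delta(Y\cdot m)=0$. Hence the parts of $l$ and $m$ along the orbits are proportional to
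$$\alpha=d\eta-v(p)\,d\psi,\qquad \beta=d\eta+u(q)\,d\psi .$$
With $\varrho^2=u+v$, write $l\propto\alpha-\varrho^2dq/Q$ and $m\propto\beta+i\varrho^2dp/P$. The distribution spanned by $l,m$ is involutive, so $d\psi+dq/Q+i\,dp/P$ is closed. Thus $Q=Q(q)$ and $P=P(p)$.

The metric now has the form (2.10), except for a possible relative factor $\lambda>0$ in the last two terms. Write $K^{-2}Z=J\,(dq\wedge\alpha\pm i\lambda\,dp\wedge\beta)$. Its closure means
$$\partial_p\log J=-\frac{v'\pm i\lambda u'}{\varrho^2},\qquad \partial_q\log(\lambda J)=-\frac{u'\mp iv'/\lambda}{\varrho^2},$$
where primes now denote derivatives. The real part of the compatibility condition is $\partial_q\partial_p\log\lambda=0$, so we can reparametrise $q,p$ to set $\lambda=1$. The imaginary part is then the equation found in [3, 11],
$$(u''+v'')(u+v)=u'^2+v'^2 .$$
There are three cases.

- *Neither function is constant.* Write $u'^2=N(u)$ and $v'^2=\tilde N(v)$. Applying $\partial_u\partial_v$ shows that $N,\tilde N$ have degree at most two, and then $\tilde N(v)=-N(-v)$. A linear change of $\eta,\psi$ acts on $N$ as on a binary quadratic form. This form takes both signs, so we can reach $N=4u$, that is $u=q^2$, $v=p^2$.
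- *Exactly one is constant.* If $v$ is constant, shift $\eta$ so that $v=0$ and $u\propto e^{cq}$. The coordinates $e^{-cq}$ and $\tan(cp/2)$, suitably rescaled, give (2.10) with $q_1=0$. Constant $u$ gives $p_1=0$ in the same way.
- *Both are constant.* This is $q_1=p_1=0$.

So the metric is (2.10), with $Q(q)$, $P(p)$ and $\Omega(q,p)$ still arbitrary.

**The remaining equations.** In all cases
$$d\alpha=-2\hat p\,dp\wedge\frac{q_1\beta-p_1\alpha}{\varrho^2},\qquad d\beta=2\hat q\,dq\wedge\frac{q_1\beta-p_1\alpha}{\varrho^2}.$$
The connection and curvature are thus rational in $q_0,q_1,p_0,p_1$. The formulas of [7, eqs. (7)–(12)] apply for $q_1,p_1>0$, and so extend to all values.

With those spin coefficients, $D\phi_0=\delta\phi_0=0$ integrates to the first formula in (2.13). The equation for $\Phi_{01}$ gives the second. The equations for $\Phi_{00}=Q\Omega\Omega_{qq}/2\varrho^2$ and $\Phi_{02}=-P\Omega\Omega_{pp}/2\varrho^2$ become
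$$\Omega^3\Omega_{qq}=2|C|^2P,\qquad \Omega^3\Omega_{pp}=-2|C|^2Q .$$
They imply $B_{qqq}=B_{ppp}=0$ for $B=\Omega^2$, and are equivalent to (2.11). The Maxwell equations then hold [7, eqs. (46)–(53)].

The scalar curvature vanishes identically. Indeed (2.11) gives, for $y=1/\Omega$,
$$(Qy_q)_q+(Py_p)_p=\frac{B_qB_{qpp}-B_pB_{qqp}}{8|C|^2}\,y=-\frac{Q''+P''}{6}\,y,$$
which is the conformal wave equation for the metric $\Omega^2ds^2$.

Only the equation for $\Phi_{11}$ is left. By the contracted Bianchi identity, $\varrho^4\Omega^{-4}(\Phi_{11}-|\phi_1|^2)$ is constant. It is a rational expression, so for generic parameters we may evaluate it at $\hat q=\hat p=0$. There [7, eq. (12)] gives $\varrho^4\Phi_{11}=\frac12\Omega^2(q_1^2Q-p_1^2P)$. Using (2.11) and (2.13), we find
$$\Phi_{11}-|\phi_1|^2=-\frac{\Omega^4\,\Gamma}{4|C|^2\varrho^4}.$$
By continuity this holds for all parameters. So (2.12) is necessary and sufficient, which proves (I) and its converse.

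### 3.6 Integration of branch (II)

A harmonic $U$ is analytic, so $\gamma=U^4d\mathbf x^2$ extends to a holomorphic metric on an open subset of $\mathbb C^3$. This metric is conformally flat and scalar-flat, so its Ricci tensor obeys the Codazzi equation. That Ricci tensor is the trace-free part of $-2E/U^2$. By (2.7), type D is therefore equivalent to
$$\mathrm{Ric}(\gamma)=\lambda\,(\gamma-3\,e\otimes e),\qquad \lambda\neq0,\qquad \gamma(e,e)=1. \tag{3.16}$$

We now follow a standard argument for Codazzi tensors [20]. For (3.16) the Codazzi equation reads
$$d\lambda\wedge e=0,\qquad \nabla e=-\frac{e(\lambda)}{3\lambda}(\gamma-e\otimes e).$$
Hence $e=ds$ and $\gamma=ds^2+L(s)^2\gamma_2$. Vanishing scalar curvature forces $\gamma_2$ to have constant curvature $\kappa_2$, with $L'^2=\kappa_2-2\mu_0/L$. Here $\mu_0\neq0$, since $\lambda\neq0$.

Up to a constant complex factor, $\gamma$ is thus isometric to $(1+1/r)^4d\mathbf x^2$ if $\kappa_2\neq0$, and to $z^4d\mathbf x^2$ if $\kappa_2=0$. The isometry is a conformal map of flat three-space, so by Liouville's theorem it is a Möbius map. This proves (II).

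Conversely, $1+1/r$ and $z$ satisfy (3.16), and so do all their Kelvin transforms. The PNDs are then geodesic and shear-free by the argument following (2.8). The theorem is proved. ∎

## 4 Conclusions

We have determined locally, without assuming axial symmetry or a metric ansatz, all type D Einstein–Maxwell black holes with geodesic, shear-free PNDs and a non-null, fully non-aligned field. The solutions of [6, 7] and their intermediate cases fit into the single expression (2.10)–(2.13), but they do not exhaust the class. The two-centre family (2.4) has one more parameter, generically has only one Killing vector, and contains black holes with an analytic horizon.

The mechanism is visible in (3.15). When the vector $V$ built from $\nabla F$ is real, a non-zero value of the constant $\mathcal E$ forces a second Killing vector. At the IWP value $\mathcal E=0$ this condition disappears.

Some questions remain open. We have not integrated the self-similar branch (III), and we do not claim that it is empty, only that it contains no black holes. Null or partially aligned fields, and PNDs that are shearing or non-geodesic, lie outside (H). The global structure of (2.9) also remains to be studied.

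## References

[1] M. Astorino, *Most general type D black hole and the accelerating Reissner–Nordström–NUT–(A)dS solution*, arXiv:2404.06551.

[2] J. F. Plebański and M. Demiański, Ann. Phys. **98** (1976) 98.

[3] R. Debever, N. Kamran and R. G. McLenaghan, J. Math. Phys. **25** (1984) 1955.

[4] H. Ovcharenko, J. Podolský and M. Astorino, arXiv:2409.02308 and arXiv:2501.07537; S.-Q. Wu and D. Wu, arXiv:2409.06733.

[5] N. Van den Bergh, *Algebraically special Einstein–Maxwell fields*, arXiv:1605.05830.

[6] N. Van den Bergh and J. Carminati, *Non-aligned Einstein–Maxwell Robinson–Trautman fields of Petrov type D*, arXiv:2009.11516.

[7] H. Ovcharenko and J. Podolský, Phys. Rev. D **112** (2025) 064076, arXiv:2508.04850.

[8] J. Podolský and H. Ovcharenko, Phys. Rev. Lett. **135** (2025) 181401.

[9] H. Furugori and S. Tomizawa, *Generalized black holes with fully non-aligned electromagnetic fields*, arXiv:2609.10332.

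[10] *Accelerating Kerr–Newman–NUT black holes in the Bertotti–Robinson universe*, arXiv:2612.35037; *A simple form of the Kerr–Newman and Reissner–Nordström black holes accelerating in a Bertotti–Robinson field*, arXiv:2612.39650.

[11] H. Ovcharenko and J. Podolský, *Uniqueness of stationary axisymmetric type D black holes with non-aligned electromagnetic field*, arXiv:2604.13202.

[12] H. Nakajima, Y. Guo and W. Lin, *On uniqueness of non-vacuum stationary axisymmetric type D spacetime*, arXiv:2608.18653.

[13] Z. Perjés, Phys. Rev. Lett. **27** (1971) 1668; W. Israel and G. A. Wilson, J. Math. Phys. **13** (1972) 865.

[14] J. B. Hartle and S. W. Hawking, Commun. Math. Phys. **26** (1972) 87; P. T. Chruściel, H. S. Reall and P. Tod, arXiv:gr-qc/0512116.

[15] A. Di Pinto and A. Viganò, arXiv:2606.11101; H. Furugori, J. Sakamoto and S. Tomizawa, arXiv:2606.28232; G. Clément, arXiv:2608.04067.

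[16] D. Beke, N. Van den Bergh and L. Wylleman, *Killing spinor space-times and constant-eigenvalue Killing tensors*, arXiv:1012.3834.

[17] L. P. Hughston and P. Sommers, Commun. Math. Phys. **33** (1973) 129.

[18] R. Geroch, A. Held and R. Penrose, J. Math. Phys. **14** (1973) 874.

[19] H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, *Exact Solutions of Einstein's Field Equations*, 2nd ed., Cambridge University Press (2003).

[20] A. Derdziński, Math. Z. **172** (1980) 273.

[21] K. Nomizu, Ann. of Math. **72** (1960) 105.
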